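\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\W}{{\mathcal W}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\emp}{\varnothing}

\begin{document}

\title{Helmholtz free energy of the \textit{s=1} \textit{XXZ} chain:\\
every order and every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a determinant equation that gives the $\beta$-expansion of the
free energy of the spin-1 $XXZ$ chain, with single-ion anisotropy and
magnetic field, to any order $n$. It yields the exact coefficients in
$\exp O(\sqrt{n\ln n})$ operations. The same construction gives the free
energy at any temperature with a proved error bound. At fixed temperature,
accuracy $\varepsilon$ costs $\exp O(\sqrt{\ln(1/\varepsilon)})$
operations, which improves Scalet's bound. The error bound and this cost
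hold for every nearest-neighbour chain.
\end{abstract}

\maketitle

No Bethe \textit{ansatz} solution is available for the spin-1 $XXZ$ chain,
and much of what is known about its thermodynamics comes from numerical
work~\cite{blote,yamamoto}. Rojas \textit{et al.}~\cite{source} expanded its
Helmholtz free energy through order $\beta^5$, with all four couplings left
free, by means of the auxiliary function $\varphi$ of
Ref.~\onlinecite{chain}. The expansion was later taken to order $\beta^6$
and to arbitrary spin~\cite{spinS}, and longer series exist for isotropic
chains~\cite{buhler,fukushima}. These methods handle clusters whose length
is proportional to the order, so their cost grows exponentially with it.
A truncated series, moreover, describes only high temperatures.

At arbitrary temperature there are rigorous algorithms. Let $L$ be of the
order of $\ln(1/\varepsilon)$, where $\varepsilon$ is the error allowed.
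Fawzi, Fawzi and Scalet~\cite{ffs} computed the free energy of an infinite
chain in time $\exp O(L/\ln L)$. Scalet~\cite{scalet} lowered this to
$\exp O(\sqrt L\,\ln L)$, the best bound known to us. In both, the
temperature is fixed. For finite chains, Kuwahara, Alhambra and
Anshu~\cite{kaa} approximate the Gibbs state at a cost per site whose
exponent is $\beta+\sqrt{\beta L}$, up to logarithmic factors. Kim and
Garc\'{\i}a-Pintos~\cite{kim} recently obtained local averages at a cost
per site $e^{O(\beta)}\varepsilon^{-c}$, for any fixed $c>0$.

In this letter we replace the fifth-order formula of
Ref.~\onlinecite{source} by a formula for all orders, of subexponential
size, and we extend it to all temperatures. The resulting exponent is
$O(\sqrt L)$ at fixed temperature. In general it is $\beta+\sqrt L$, up to
a logarithmic factor.

Several ingredients have precedents. Cutting a chain at a rarely used bond
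is the idea behind the Schmidt rank bounds of
Refs.~\onlinecite{aklv,kaa,kuwahara}. Sparse cuts also give subexponential
enumerations of self-avoiding walks~\cite{zbarsky} and of classical Ising
series~\cite{tu}. Discarding large clusters in short slices of imaginary
time, and combining the slices by H\"older's inequality, goes back to
Refs.~\onlinecite{hastings,molnar}. Matrix product forms of the Dyson series
appear in Refs.~\onlinecite{vanthilt,kim}, and the latter also resums the
series before estimating it. What we add is an exact renewal equation
between sparse cuts, whose positions vary from term to term, and a bound on
its truncation that holds at every temperature.

\vspace{0.5cm}

The hamiltonian is $H=\sum_i v_i$, with
\begin{align}
v_i={}&J(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+)+\Delta S_i^zS_{i+1}^z\nonumber\\
&-hS_i^z+D(S_i^z)^2 \label{ham}
\end{align}
and $S^\pm=(S^x\pm iS^y)/\sqrt2$. We use only that the sites have a fixed
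dimension $d$ and that each $v_i$ is a copy of a hermitian operator
\[
v=\sum_{\alpha=1}^r P_\alpha\otimes Q_\alpha,\qquad \|v\|\le g,
\]
with $r\le d^2$. For eq.~(\ref{ham}) we have $d=3$, $r=4$,
$g=2|J|+|\Delta|+|D|+|h|$ and
\begin{align*}
(P_\alpha)&=\big(JS^+,\;JS^-,\;\Delta S^z,\;D(S^z)^2-hS^z\big),\\
(Q_\alpha)&=\big(S^-,\;S^+,\;S^z,\;1\big).
\end{align*}
Traces are normalized by $\tr 1=1$. Put $H_N=\sum_{i=1}^{N-1}v_i$,
$Z_N=\tr e^{-\beta H_N}$ and $Z_0=1$. Adding or removing a bond changes
$\ln Z_N$ by at most $\beta g$. Hence $\psi=\lim N^{-1}\ln Z_N$ exists and is
the same for rings, and
\begin{equation}
|\ln Z_N-N\psi|\le\beta g . \label{finite}
\end{equation}
The free energy per site is $\W=-(\ln d+\psi)/\beta$.

Our formulas depend on integers $p,m,a,\ell\ge1$ and $K\ge0$, and on a
number $M\ge K$. Put $t=\beta/p$. A \textit{record} is a word $w$ made of
\textit{labels} $1,\dots,r$ and \textit{blanks} $\circ$, which is either
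empty or contains at least one label. Its length is $|w|$. To two records
we assign a one-site operator $G(w,w')$ as follows.

(a) If $w'\ne\emp$ has exactly $|w|$ blanks, write the letters of $w$, in
order, into these blanks. Then $G(w,w')$ is the ordered product in which a
label $\alpha$ from $w$ stands for $Q_\alpha$, a label $\alpha$ from $w'$
for $-tP_\alpha$, and a blank for $1$. For example,
$G(1{\circ}2,\,{\circ}3{\circ}{\circ})=-t\,Q_1P_3Q_2$.

(b) $G(w,\emp)$ is the ordered product of the $Q_\alpha$ named in $w$,
divided by $|w|!$. In particular $G(\emp,\emp)=1$.

(c) In all other cases $G(w,w')=0$.

A \textit{state} is a list $\bw=(w^1,\dots,w^p)$ of records of length at
most $m$. The list of empty records is also written $\emp$. On states we
define the matrix
\begin{equation}
T(\bw,\bw')=\tr\big[G(w^1,w'^1)\cdots G(w^p,w'^p)\big]. \label{T}
\end{equation}
A state is \textit{light} if it has at most $K$ labels in all and total
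length at most $M$. Let $\chi$ be the number of light states, and let $A_j$
be the $\chi\times\chi$ block of $T^{aj}$ between light states. The large
matrix $T$ will never have to be formed. Define $I_j$ and $B_k$ by
$A_0=B_0=1$ and
\begin{equation}
A_j=\sum_{i=1}^{j}I_iA_{j-i},\qquad
B_k=\!\!\sum_{j=1}^{\min(k,\ell)}\!\!I_jB_{k-j}, \label{renewal}
\end{equation}
and put $\widetilde Z_{ak}=B_k(\emp,\emp)$. Only $A_1,\dots,A_\ell$ enter
$\widetilde Z$, and they involve at most $a\ell$ spins. Our results are the
following.

\begin{theorem}
Let $n\ge2$, $p=a=1$, $m=M=n$ and $\ell(K+1)>n$. The equation
\begin{equation}
\det\Big(1-\sum_{j=1}^{\ell}I_j\,\Lambda^{-j}\Big)=0 \label{det}
\end{equation}
has a unique power series solution $\Lambda=1+O(\beta)$, and
\begin{equation}
\W(\beta)=-\beta^{-1}\ln(d\,\Lambda)+O(\beta^{n}). \label{series}
\end{equation}
For the model (\ref{ham}), the coefficients through order $\beta^{n-1}$ can
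be found exactly, as polynomials in $J,\Delta,D,h$, in
$\exp O(\sqrt{n\ln n})$ bit operations.
\end{theorem}

\begin{theorem}
Let $\beta>0$ be arbitrary. Take $p\ge16\beta g$, $K\ge2p$ and
$M=2K^2\lceil m/a\rceil/p$, and put
\begin{equation}
\delta=(p/K)^{K\ell}+p\,4^{-m}. \label{delta}
\end{equation}
For every multiple $N$ of $a$,
\begin{equation}
|\widetilde Z_N/Z_N-1|\le e^{N\delta}-1 . \label{relative}
\end{equation}
In particular, if $N\delta\le1/3$,
\begin{equation}
\big|\beta\W+\ln d+N^{-1}\ln\widetilde Z_N\big|\le(1+\beta g)/N .
\label{allT}
\end{equation}
\end{theorem}

\begin{theorem}
Let $\beta$, $g$ and the real and imaginary parts of the entries of $v$ be
rational, and let $0<\varepsilon<1$. Put
\[
b=1+\beta g,\quad L=\ln(8b/\varepsilon),\quad\lambda=\ln(2+L/b).
\]
Then $\beta\W$ can be computed to within $\varepsilon$, deterministically, in
\begin{equation}
\exp O\big(b\lambda+\sqrt{L\lambda}\,\big) \label{cost}
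\end{equation}
bit operations, times a polynomial in the length of the input. If
$b\le L^{1/3}$, the bound (\ref{cost}) can be replaced by $\exp O(\sqrt L)$.
The implied constants depend only on $d$.
\end{theorem}

Nothing is assumed about the signs or sizes of the couplings, and no gap or
correlation length enters. At fixed temperature, Theorem~3 removes the
factor $\ln L$ from the exponent of Ref.~\onlinecite{scalet}. The gain is
larger at low temperature. For $b\sim\sqrt L$ our exponent is
$O(\sqrt L\ln L)$, whereas the exponent $\sqrt{\beta L}$ of
Ref.~\onlinecite{kaa} is of order $L^{3/4}$. For each fixed $c>0$ the bound
(\ref{cost}) is also at most $e^{O(b)}\varepsilon^{-c}$, the form found in
Ref.~\onlinecite{kim}.

\vspace{0.5cm}

We begin the proofs by identifying $\widetilde Z_N$. Split $e^{-\beta H_N}$
into $p$ slices, and give each \textit{cell} $(i,s)$, that is, bond $i$ in
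slice $s$, its own variable:
\begin{equation}
F(z)=\tr\prod_{s=1}^p e^{-t\sum_i z_{is}v_i}=\sum_c\mu(c)\,z^c . \label{F}
\end{equation}
This function is entire, and $F(1)=Z_N$. We call $c=(c_{is})$ a
\textit{configuration} and use multi-index notation, so that
$|c|=\sum c_{is}$ and $c!=\prod c_{is}!$. A \textit{cluster} of $c$ is a
maximal interval of cells in one slice with $c_{is}>0$. Its \textit{size} is
the sum of these $c_{is}$.

Consider one slice. Distinct clusters act on disjoint sites, so the
coefficient of $z^c$ in the exponential is a product over clusters. A
cluster of size $x$ contributes $(-t)^x/x!$ times the sum of all ordered
products of its bonds, with the given multiplicities. After each $v_i$ is
expanded in the $P_\alpha\otimes Q_\alpha$, such a product is a word whose
letters are pairs (bond, label).

For a bond $i$ of the cluster, form a record $w_i$ from this word: delete
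the letters of bonds to the right of $i$, turn those of bonds to the left
into blanks, and keep the labels of bond $i$. The first record of the
cluster has no blanks, each later $w_i$ has $|w_{i-1}|$ blanks, and the last
has length $x$. Conversely, every such sequence of nonempty records comes
from exactly one word, which is recovered by writing each record into the
blanks of the next.

Give the record $\emp$ to the unused bonds and to two fictitious bonds $0$
and $N$. Site $i$ receives the $Q$'s of bond $i-1$ and the $P$'s of bond
$i$, in the order described in rule (a). Rule (b) supplies $1/x!$ once for
each cluster. Therefore
\begin{equation}
e^{-tH_N}=\sum_{w_1,\dots,w_{N-1}}\;\bigotimes_{i=1}^N G(w_{i-1},w_i),
\label{mpo}
\end{equation}
where a term belongs to the configuration that counts the labels of each
$w_i$. All its clusters have size at most $m$ exactly when all
$|w_i|\le m$.

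Now multiply the $p$ slices and take the trace. Define
\[
X_i(c)=\sum_s c_{is},\qquad Y_i(c)=\sum_s{\sum_j}'c_{js},
\]
where the primed sum runs over those $j$ with $i-m<j\le i$ for which
$c_{js},\dots,c_{is}$ are all positive. Both are nondecreasing in $c$. If no
cluster has size above $m$, they are the number of labels and the total
length of the state on bond $i$.

Call bond $i$ a \textit{checkpoint} if $a$ divides $i$, and call a
checkpoint \textit{heavy} if $X_i>K$ or $Y_i>M$. Sort the terms of $A_j$ by
the first checkpoint after the initial one that carries a light state.
Comparison with eq.~(\ref{renewal}) shows that $I_j$ consists of the terms
of $A_j$ with no light state on the $j-1$ interior checkpoints. It follows
that
\begin{equation}
\widetilde Z_N=\sum_c f(c)\,\mu(c), \label{restricted}
\end{equation}
where $f(c)=1$ if $c$ has \textit{no cluster of size above $m$ and no $\ell$
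consecutive heavy checkpoints}, and $f(c)=0$ otherwise. Reversing the order
of the slices preserves $f$ and conjugates $\mu$, so $\widetilde Z_N$ is
real.

Next we bound the work needed to find the $A_j$. Write the records of a
light state in a row, end each with a separator, and pad with blanks to
length $\lfloor M\rfloor+p$. At most $K+p$ letters are not blank, so
\begin{equation}
\chi\le\Big[\frac{e(r+1)(M+p)}{K+p}\Big]^{K+p}. \label{chi}
\end{equation}
For a block of $\sigma$ sites let
\[
G_\sigma(w,w')=\sum G(w,w_1)\otimes\cdots\otimes G(w_{\sigma-1},w'),
\]
summed over interior records of length at most $m$. The interior states in
$T^{aj}$ are not required to be light. The slices can therefore be summed
independently:
\begin{equation}
A_j(\bw,\bw')=\tr\prod_{s=1}^pG_{aj}(w^s,w'^s). \label{Aj}
\end{equation}
Let $C_\sigma$ be the part of $G_\sigma$ with no empty interior record.
Sorting by the first empty interior record gives
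\[
G_\sigma(w,w')=C_\sigma(w,w')
+\sum_{i=1}^{\sigma-1}C_i(w,\emp)\otimes G_{\sigma-i}(\emp,w').
\]

By the correspondence behind eq.~(\ref{mpo}), $C_\sigma(w,w')$ is a sum over
words that interleave the letters of $w$ with interior letters $-tv_i$, each
interior bond occurring at least once. If $w'\ne\emp$, the word must fill
the blanks of $w'$. If $w'=\emp$, it may have any length $x\le m$ and has
weight $1/x!$. The labels of $w$ act on the first site and those of $w'$ on
the last.

We impose the condition ``at least once'' by inclusion and exclusion over
the $2^{\sigma-1}$ sets $V$ of permitted interior bonds. For a given $V$,
the interior letters add up to the single matrix $-t\sum_{i\in V}v_i$. The
sum over words is then built from left to right, keeping one partial sum for
each position and each number of letters of $w$ already used. This takes
$O(m^2)$ products of matrices of order $d^\sigma$. Hence all $A_j$ and $I_j$
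with $j\le\ell$ are found in
\begin{equation}
{\rm poly}(\chi,\,d^{\,a\ell},\,m,\,p) \label{work}
\end{equation}
arithmetic operations.

\vspace{0.5cm}

To prove Theorem~1, we first recall why the limit $N\to\infty$ may be taken
order by order. Take one slice and sort the terms of $Z_N$ by the cluster
containing bond 1. This gives
$Z_N=Z_{N-1}+\sum_{j=2}^N\zeta_jZ_{N-j}$, with
$|\zeta_j|\le(e^{|\beta|g}-1)^{j-1}$. For complex $\beta$ with
$|\beta|g\le\ln(7/6)$, induction on $N$ yields
\[
|Z_N/Z_{N-1}-1|\le\sum_{j\ge2}3^{-(j-1)}=1/2 .
\]
So $N^{-1}\ln Z_N$ is analytic and uniformly bounded in this disc. By
Vitali's theorem, $\psi$ is analytic inside it and its Taylor coefficients
are the limits of those of $N^{-1}\ln Z_N$.

The weight $\mu(c)$ is proportional to $\beta^{|c|}$. If $|c|\le n$, no
cluster has size above $n$ and no $Y_i$ exceeds $n$. Also, $\ell$ bonds with
$X_i>K$ would require $|c|\ge\ell(K+1)>n$. Thus $f(c)=1$, and
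$\widetilde Z_N=Z_N+O(\beta^{n+1})$ for every $N$.

Put $\Phi(y)=\sum_{j\le\ell}I_jy^j$, so that
$\sum_NB_Ny^N=(1-\Phi(y))^{-1}$. At $\beta=0$ the only nonzero column of $T$
is that of $\emp$, and $T(\emp,\emp)=1$. There $I_j=0$ for $j\ge2$, and
$\det(1-\Phi(y))=1-y$. The root $y=1$ is simple, so it continues to a unique
power series $y=1/\Lambda$.

Now work modulo $\beta^{n+1}$. We have
$\det(1-\Phi(y))=(1-\Lambda y)E(y)$, where $E$ is a polynomial of degree
below $\ell\chi$ that equals $1$ at $\beta=0$. Then
$1/E=\sum_{k=0}^n(1-E)^k$ is also a polynomial. By Cramer's rule,
$(1-\Lambda y)\sum_NZ_Ny^N$ is a polynomial of degree at most
$N_0=(n+1)\ell\chi$. Hence
\begin{equation}
Z_{N+1}=\Lambda Z_N+O(\beta^{n+1})\qquad(N\ge N_0). \label{ratio}
\end{equation}
This gives $\psi=\ln\Lambda+O(\beta^{n+1})$, which is eq.~(\ref{series}).

For the cost, take $K=\lceil\sqrt{n/\ln n}\,\rceil$ and
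$\ell=\lfloor n/(K+1)\rfloor+1$. Then $\ell$ and, by eq.~(\ref{chi}),
$\ln\chi$ are both $O(\sqrt{n\ln n})$. We find the $I_j$ at the cost
(\ref{work}), run the recursion (\ref{renewal}) up to $N_0+1$, and read off
$\Lambda$ from eq.~(\ref{ratio}). Modulo $\beta^{n+1}$, each matrix entry is
a polynomial in $\beta,J,\Delta,D,h$ with ${\rm poly}(n)$ coefficients. Each
coefficient is a sum of at most $N_0^{O(n)}$ terms of size $2^{O(n)}$. Since
the spin-1 matrices $S^\pm,S^z$ have integer entries, these terms have a
common denominator $3^{O(n)}(2n)!$. All numbers therefore have
${\rm poly}(n)$ digits, and Theorem~1 is proved.

\vspace{0.5cm}

We turn to Theorem~2. The weights $\mu(c)$ need not be positive, and bounding
them one by one would lose a factor exponential in $N$. We expand instead
about $z=1$, where the partition function is the true one.

By Duhamel's formula, $\partial^kF(1)$ is $(-t)^{|k|}$ times an average of
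traces
\[
\tr\big(e^{-\tau_0H_N}v_{i_1}e^{-\tau_1H_N}\cdots
v_{i_{|k|}}e^{-\tau_{|k|}H_N}\big),
\]
with $\tau_j\ge0$ and $\sum\tau_j=\beta$. H\"older's inequality for Schatten
norms, with exponents $\beta/\tau_j$, bounds each trace by $g^{|k|}Z_N$.
Since $tg\le1/16$,
\begin{equation}
|\partial^kF(1)|\le16^{-|k|}Z_N . \label{holder}
\end{equation}
Newton's interpolation formula reads
$f(c)=\sum_{k\le c}\gamma(k)\binom ck$, where
\begin{equation}
\gamma(k)=\sum_{c\le k}(-1)^{|k-c|}\binom kc f(c). \label{gamma}
\end{equation}
Here $\gamma(0)=1$ and $|\gamma(k)|\le2^{|k|}$. Inserting it in
eq.~(\ref{restricted}) gives
$\widetilde Z_N=\sum_k\gamma(k)\,\partial^kF(1)/k!$. The rearrangement is
allowed because $\sum_c|\mu(c)|3^{|c|}<\infty$. Thus
\begin{equation}
1+\Big|\frac{\widetilde Z_N}{Z_N}-1\Big|\le
\sum_{k:\,\gamma(k)\ne0}\frac{8^{-|k|}}{k!}. \label{newton}
\end{equation}

Regard $k$ as a configuration, and let $U$ be the set of checkpoints that lie
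in a run of at least $\ell$ consecutive heavy checkpoints of $k$. We claim
that \textit{if $\gamma(k)\ne0$, every cluster of $k$ either has size above
$m$ or contains a bond of $U$}.

Suppose that a cluster ${\mathcal C}$ does neither, and let $c\le k$. The
clusters of $c$ inside ${\mathcal C}$ have size at most $m$, and its other
clusters do not depend on its entries in ${\mathcal C}$. By monotonicity, any
$\ell$ consecutive heavy checkpoints of $c$ lie in $U$. For $i\in U$, the
numbers $X_i(c)$ and $Y_i(c)$ involve only cells in clusters of $k$ that
contain bond $i$, and ${\mathcal C}$ is not one of these. So, for $c\le k$,
the value $f(c)$ does not depend on the entries in ${\mathcal C}$. The
alternating sum in eq.~(\ref{gamma}) over any one of these entries vanishes,
which proves the claim.

A contributing $k$ therefore splits as $k'+k''$, with disjoint supports,
where $k'$ consists of the clusters that meet $U$ and $k''$ of clusters of
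size above $m$. The summand in eq.~(\ref{newton}) factorizes over cells, so
we get an upper bound by summing the two parts independently.

There are at most $2^{x-1}$ clusters of size $x$ with a given leftmost cell,
and $\sum_{x>m}2^{x-1}8^{-x}\le4^{-m}$. The sum over $k''$ is thus at most
\begin{equation}
(1+4^{-m})^{pN}. \label{big}
\end{equation}

For $k'$, let $U_1$ be the set of $i\in U$ with $X_i(k)>K$, and let
$U_2=U\setminus U_1$. On $U_2$ we have $Y_i(k')=Y_i(k)>M$. A cell is counted
in $Y_i$ for at most $\lceil m/a\rceil$ checkpoints $i$. Hence
$|k'|\ge|U_2|M/\lceil m/a\rceil=2K^2|U_2|/p$, and
\[
8^{-|k'|}\le4^{-K^2|U_2|/p}\;4^{-|k'|}.
\]
Fix $U_1$ and $U_2$, and sum $4^{-|k'|}/k'!$ over $k'$. By the multinomial
theorem, the $p$ cells on a bond of $U_2$ give at most $e^{p/4}$. Since
$p/4K\le1/8$, those on a bond of $U_1$ give at most
\[
\sum_{x>K}\frac{(p/4)^x}{x!}\le\frac17\Big(\frac{ep}{4K}\Big)^K .
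\]
The other occupied cells of $k'$ form intervals, each adjacent to a bond of
$U$. Attach each interval to one such bond. A bond then carries at most one
interval on each side in each slice. Each of these $2p$ places gives at most
$\sum_{j\ge0}(e^{1/4}-1)^j<1.4$.

Summing also over the ways to split $U$ into $U_1$ and $U_2$, we find that a
given $U$ has weight at most $q^{|U|}$, where
\[
q=1.4^{2p}\Big[\frac17\Big(\frac{ep}{4K}\Big)^K+4^{-K^2/p}e^{p/4}\Big].
\]
Now use $2p\le K$, $1.4\,e/4<1$, $1.4\,e^{1/8}<1.6$, and
$4^{-K/p}\le p/(8K)$, which holds for $K/p\ge2$. They give
\[
q\le\Big(\frac17+5^{-K}\Big)\Big(\frac pK\Big)^K
\le\frac15\Big(\frac pK\Big)^K .
\]
The set $U$ is a disjoint union of runs of at least $\ell$ checkpoints, with
distinct left ends. The sum over $k'$ is therefore at most
\begin{equation}
\Big(1+\sum_{j\ge\ell}q^j\Big)^N\le\big(1+(p/K)^{K\ell}\big)^N. \label{runs}
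\end{equation}

The product of (\ref{big}) and (\ref{runs}) is at most $e^{N\delta}$, so
eq.~(\ref{newton}) gives eq.~(\ref{relative}). If $N\delta\le1/3$, then
$\widetilde Z_N>0$ and $|\ln(\widetilde Z_N/Z_N)|\le1$. Together with
eq.~(\ref{finite}) this gives eq.~(\ref{allT}), and Theorem~2 is proved.

\vspace{0.5cm}

For Theorem~3 choose
\[
p=\lceil16b\rceil,\qquad a=\lceil p^2/(L+p)\rceil,
\]
and
\[
K=2p+\begin{cases}
\lceil\sqrt L/\ln L\rceil&\text{if }b\le L^{1/3},\\[2pt]
\lceil\sqrt{L/\lambda}\,\rceil&\text{otherwise.}
\end{cases}
\]
Let $m$ and $\ell$ be the least integers that make each term of
eq.~(\ref{delta}) at most $e^{-3L}$, and take $M$ as in Theorem~2. Then
$m=O(L)$, $\delta\le\varepsilon/(256b)$ and
\[
\ell=\Big\lceil\frac{3L}{K\ln(K/p)}\Big\rceil .
\]
Let $N=a2^\nu$, with $\nu\ge0$ the least integer for which
$N\ge b/\varepsilon$. Then $\nu=O(L)$ and $N\le17b/\varepsilon$, so
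$N\delta<1/15$ and $|\widetilde Z_N/Z_N-1|<0.1$. By eq.~(\ref{finite}), it is
enough to find $\widetilde Z_N$ with relative error $0.1$.

We first bound the cost (\ref{work}). Since $K/p=O(2+L/b)$ and
$\lceil m/a\rceil=O((2+L/b)^2)$, we have $\ln(M/K)=O(\lambda)$.
Equation~(\ref{chi}) then gives $\ln\chi=O(K\lambda)$. If $a>1$, then
$a\le2p^2/(L+p)$, and $\ell=O(1+L/p)$ gives $a\ell=O(p)$. In all cases,
\begin{equation}
\ln\chi+a\ell=O\Big(K\lambda+\frac{L}{K\ln(K/p)}\Big). \label{balance}
\end{equation}
If $b\le L^{1/3}$, then $\ln(K/p)$ is at least a constant times $\ln L$, and
the right side is $O(\sqrt L)$. Otherwise $\ln(K/p)\ge\ln2$ makes it
$O(b\lambda+\sqrt{L\lambda})$.

It remains to reach length $N$ in $\nu$ squarings, and to show that
cancellations do not spoil the rounding. In what follows, ``polynomial''
means polynomial in $\chi$, $d^{\,a\ell}$, $b$, $L$ and the length of the
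input.

By eq.~(\ref{renewal}), $u_j=\widetilde Z_{aj}$ is an entry of the $j$th
power of a block companion matrix of order $\ell\chi$. Its infinite Hankel
matrix thus has rank $R\le\ell\chi$. Kronecker's theorem~\cite{gantmacher}
states that such a sequence obeys a linear recurrence of order $R$, and that
the leading $R\times R$ block of its Hankel matrix is invertible. With
${\mathcal H}_j=(u_{j+i+i'})_{0\le i,i'<R}$, this means
\[
{\mathcal H}_j=\Omega^j{\mathcal H}_0,\qquad
\Omega={\mathcal H}_1{\mathcal H}_0^{-1}.
\]
The numbers $u_0,\dots,u_{2\ell\chi}$ are rational, with polynomially many
digits. We compute them, and from them $R$ and $\Omega$, exactly in
polynomial time.

Equations (\ref{finite}) and (\ref{relative}) give
$|u_j|\le e^{\beta g+aj(\psi+\delta)}$ and $|\psi|\le\beta g$. Since
$\Omega^j={\mathcal H}_j{\mathcal H}_0^{-1}$, it follows that
\[
\|\Omega^j\|\le\Gamma e^{aj\psi}\qquad(0\le j\le2^\nu),
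\]
where $\Gamma\ge1$ and $\ln\Gamma$ is polynomially bounded. Square $\Omega$
repeatedly in floating point, rounding each matrix with relative error $\rho$
in norm. Let $\eta_i$ be the error in $\Omega^{2^i}$, in units of
$e^{a2^i\psi}$. Then $\eta_0\le\rho\Gamma$, and
$\eta_{i+1}\le3\Gamma\eta_i+4\rho\Gamma^2$ as long as $\eta_i\le1$. Hence
$\eta_\nu\le\rho\Gamma(7\Gamma)^\nu$, provided this bound is at most $1$.

The number $\widetilde Z_N$ is the first entry of
$\Omega^{2^\nu}{\mathcal H}_0$, and it is at least
$0.9\,e^{N\psi-\beta g}$. Polynomially many digits therefore give it with
relative error $0.1$. With eqs.~(\ref{work}) and (\ref{balance}), this proves
Theorem~3.

\vspace{0.5cm}

As a check, we compare the lowest orders with Ref.~\onlinecite{source}. For
$K=0$ the only light state is $\emp$, and eq.~(\ref{det}) becomes the scalar
equation $\Lambda=1+\sum_{j\ge2}I_j\Lambda^{1-j}$. The sum plays the part of
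the function $\varphi$ of Ref.~\onlinecite{chain}, and it needs blocks of
$n+1$ spins. Raising $K$ divides this length by about $K+1$. For $n=2$,
\[
I_2=-\beta\tr v+\tfrac12\beta^2\tr v^2,\qquad I_3=\beta^2(\tr v)^2,
\]
with $\tr v=\frac23D$ and
$\tr v^2=\frac89J^2+\frac49\Delta^2+\frac23(D^2+h^2)$.
Equation~(\ref{series}) gives
\[
\W=-\frac{\ln3}{\beta}+\frac{2D}3
-\frac{4J^2+2\Delta^2+D^2+3h^2}{9}\,\beta+O(\beta^2).
\]

The first term sensitive to the order of the operators is $J^2\Delta$. At
$h=D=0$ it comes from the six records that are permutations of $123$. Since
$\tr(S^+S^-S^z)=-\tr(S^-S^+S^z)=1/3$, each has
$T(\emp,w)T(w,\emp)=\beta^3J^2\Delta/54$. Together they add
$-\frac19J^2\Delta\beta^2$ to $\W$. All these terms agree with
Ref.~\onlinecite{source}.

\vspace{0.5cm}

To summarize, eq.~(\ref{det}) determines the high-temperature series of the
spin-1 $XXZ$ chain to any order, with $J$, $\Delta$, $D$ and $h$ left free,
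at a cost $\exp O(\sqrt{n\ln n})$. With several time slices, the same
construction gives the free energy at every positive temperature, with the
explicit error (\ref{allT}). Up to logarithmic factors, the inverse
temperature and the square root of the number of digits enter the exponent of
its cost as a sum.

These results are analytical. We have not implemented the recursion or
tabulated new coefficients. The constants in Theorem~2 have not been
optimized, and we do not claim that the exponents are the best possible.

\end{document}
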